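\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
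\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[Power residues of Frobenius traces]{Power residues of the Frobenius traces of an elliptic curve with transcendental $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication. Ramakrishna and Weston conjectured that the Frobenius trace $a_p$ is an $m$-th power modulo $p$ for a proportion $1/m$ of the primes $p\equiv 1 \bmod m$, independently of every Chebotarev condition. We prove the corresponding statement, for all $m$, for every elliptic curve with transcendental $j$-invariant over a finitely generated field of characteristic zero. The proof gives a power saving, at each prime $p$, for sums of Dirichlet characters modulo $p$ at the Frobenius traces of any non-isotrivial family. We deduce the predicted asymptotic for almost all members of a family over $\Q$, for primes up to a power of the height. The conjecture for a single curve over $\Q$ remains open.
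\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve, let $m\geq 2$ be an integer, and for a prime $p$ of good reduction put $a_p=p+1-\#E(\F_p)$. Ramakrishna asked how often $a_p$ is a cube modulo $p$. Weston and Ramakrishna \cite[Conjectures 1.1 and 1.2]{Wes} then conjectured that, if $E$ has no complex multiplication (CM), the set
\[
\{p\equiv 1 \bmod m \;:\; a_p \text{ is a non-zero $m$-th power modulo } p\}
\]
has relative density $1/m$, and that this remains true inside every set of primes of positive density defined by a Frobenius condition. The class of $a_p$ modulo $p$ describes the action of Frobenius on the $p$-torsion of the reduction at $p$. The level thus moves with the prime, and the Chebotarev density theorem does not apply.

Progress has so far concerned the companion problem for CM curves. Weston \cite{Wes} and Weston and Zaurova \cite{WZ} used reciprocity laws to compute the density when $m$ divides the number of roots of unity in the CM field, and Koymans and Uttenthal \cite{KU} treated $m=3$ with the theory of spin. For curves without CM we know of no result, even on average. Other statistics of Frobenius traces are well understood in families: see Birch \cite{Bir}, Deligne \cite{Del}, Michel \cite{Mic}, and de la Bret\`eche, Sha, Shparlinski and Voloch \cite{BSSV} for the Sato--Tate law, and Cojocaru and Hall \cite{CH} for traces modulo an auxiliary prime. For a general family, such results come from the Riemann hypothesis over finite fields, applied to sheaves of small conductor. The sheaf that detects power residues of the trace is ramified at the supersingular points. Their number grows linearly with $p$, so the Riemann hypothesis gives less than the trivial bound.

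The conjecture makes sense over any finitely generated field $F$ of characteristic zero, with primes replaced by the closed points of a model of $F$. Our purpose is to prove it whenever $j(E)$ is transcendental. We do not prove it for any individual curve over a number field, since our method needs the $j$-invariant to vary.

Let $X$ be an integral scheme of finite type over $\Z$, with function field $F$, such that $E/F$ extends to an elliptic curve over $X$. For a closed point $x$ whose residue field has $N(x)$ elements, let $a_x$ be the trace of Frobenius of the fiber $E_x$. Densities are taken by ordering closed points by $N(x)$. Fix a finite \'etale Galois cover of $X$ with group $G$ and a union $C\subseteq G$ of conjugacy classes, and write
\[
X(\F_p)_C=\{x\in X(\F_p):\Frob_x\in C\}.
\]

\begin{theorem}\label{thm-main}
Suppose that $j(E)$ is transcendental over $\Q$. Let $d$ be the transcendence degree of $F$, and let $\eps>0$. Then:
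\begin{enumerate}
\item For every prime $p$, every non-principal Dirichlet character $\chi$ modulo $p$, and every real interval $I$,
\[
\sum_{x\in X(\F_p)_C,\ a_x\in I}\chi(a_x)\ll p^{\,d-1/32+\eps}.
\]
\item For every prime $p$, every divisor $m$ of $p-1$, and every $c\in\F_p^\times$,
\[
\#\{x\in X(\F_p)_C: a_x \bmod p\in c\,(\F_p^\times)^m\}=\frac{\#X(\F_p)_C}{m}+O\big(p^{\,d-1/32+\eps}\big).
\]
\item Let $m\geq 2$, and suppose that the closed points with $\Frob_x\in C$ and $N(x)\equiv 1\bmod m$ have positive density. Among them, those for which $a_x$ is a non-zero $m$-th power in the residue field have relative density $1/m$.
\end{enumerate}
The implied constants depend only on $E$, $X$, the cover, and $\eps$.
\end{theorem}

The theorem has the following consequence for curves over $\Q$.

\begin{theorem}\label{thm-overQ}
Let $E/\Q(T)$ have non-constant $j$-invariant, and fix a Weierstrass equation over $\Z[T]$ with discriminant $\Delta(T)$. Let $\cP$ be any set of primes congruent to $1$ modulo $m$, and let $\eps>0$, $y_0\geq 1$ and $H\geq y_0^2$. Then all but $O(Hy_0^{-1/4})$ of the integers $1\leq t\leq H$ satisfy
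\begin{multline*}
\#\{p\in\cP: p\leq y,\ p\nmid\Delta(t),\ a_p(E_t)\bmod p\in(\F_p^\times)^m\}\\
=\frac{\#\{p\in \cP:p\leq y\}}{m}+O_{E,\eps}\big(y^{31/32+\eps}\big)
\end{multline*}
simultaneously for all $y$ with $y_0\leq y\leq \sqrt H$.
\end{theorem}

Two examples show what the main theorem says for a modular and a non-modular family.

\begin{example}
Let $E$ be the Legendre curve $y^2=x(x-1)(x-\lambda)$. Its trace of Frobenius at $\lambda\in\F_p\setminus\{0,1\}$ is congruent to $(-1)^{(p-1)/2}H_p(\lambda)$, where
\[
H_p(\lambda)=\sum_{i=0}^{(p-1)/2}\binom{(p-1)/2}{i}^2\lambda^i
\]
is the Deuring polynomial. Thus $\sum_{\lambda\in\F_p}\chi(H_p(\lambda))\ll p^{31/32+\eps}$ for every non-principal $\chi$. Weil's bound for this sum has order $p^{3/2}$.
\end{example}

\begin{example}
Let $E$ be given by $y^2=x^3+Tx+1$. The $j$-map has ramification index $3$ above $1728$, so the $T$-line is not a modular curve, and Deuring's formula does not count the fibers with a given trace. Nevertheless, for each $p\equiv 1\bmod 3$, the trace is a non-zero cube for $p/3+O(p^{31/32+\eps})$ values of $T\in\F_p$.
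\end{example}

Section \ref{sec-notation} collects the results that we quote. In Section \ref{sec-sheaves} we state a bound for sheaves on the moduli stack of elliptic curves, and we split each sheaf into a congruence part and a noncongruence part. Section \ref{sec-hecke} shows that distinct Hecke translates of the noncongruence part have no common constituent. Its last step is the amalgam argument that Serre used for Hecke operators on noncongruence subgroups (see \cite{Tho}, and also \cite{Ber}). In Section \ref{sec-noncong} we deduce that this part is nearly orthogonal to every isogeny invariant, by averaging over small primes in the manner of K\'atai \cite{Kat} and of Bourgain, Sarnak and Ziegler \cite{BSZ}. In Section \ref{sec-cong} we treat the congruence part. There we expand class numbers into character sums, as Fouvry and Murty \cite{FM} and David and Pappalardi \cite{DP} do, and apply Burgess's bound. Theorem \ref{thm-main} is proved in Section \ref{sec-proof}, by writing $E$ as a quadratic twist of one standard curve, and Theorem \ref{thm-overQ} is proved in Section \ref{sec-overQ}.

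\section{Notation and known results}\label{sec-notation}

Until Section \ref{sec-proof}, $p\geq 5$ is a prime and $\kappa=\overline{\F}_p$. The small positive number $\eps$ may change from line to line. We write $\Ell_p$ for the set of $\F_p$-isomorphism classes of elliptic curves over $\F_p$. For $E\in\Ell_p$, let $a(E)$ be its trace of Frobenius and put $w(E)=1/\#\Aut_{\F_p}(E)$, so that $\sum_E w(E)=p$.

For $j\neq 0,1728$, the curve
\[
\cE_j\colon\ y^2=x^3+3j(1728-j)x+2j(1728-j)^2
\]
has $j$-invariant $j$. If $j\in\F_p$, the elements of $\Ell_p$ with this $j$-invariant are $\cE_j^{+}=\cE_j$ and its quadratic twist $\cE_j^{-}$. Both have weight $1/2$, and $a(\cE_j^{\pm})=\pm a(\cE_j)$.

\subsection{Elliptic curves over finite fields}

Let $h(D)$ be the class number of the quadratic order of discriminant $D<0$.

\begin{theorem}[Deuring; see {\cite[\S4]{Sch}} and {\cite[\S2]{Len}}]\label{thm-deuring}
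Let $a$ be an integer with $0<|a|<2\sqrt p$.
\begin{enumerate}
\item If $a(E)=a$, then $\End(E)$ is a quadratic order of discriminant $D=(a^2-4p)/u^2$ for some integer $u\geq 1$. Every integer $D\equiv 0,1\bmod 4$ of this form occurs for exactly $h(D)$ curves $E\in\Ell_p$ of trace $a$.
\item For such a curve and for $M$ prime to $p$, the module $E[M]$ is free of rank one over $\End(E)/M\End(E)$.
\end{enumerate}
Moreover, each trace, including $0$, is taken by $O(p^{1/2+\eps})$ curves in $\Ell_p$.
\end{theorem}

\begin{theorem}[see \cite{Koh} and \cite{Mes}]\label{thm-graph}
Let $\ell\neq p$ be prime, and consider the graph of $\ell$-isogenies on the $j$-invariants in $\kappa$. The component of an ordinary $j$-invariant is infinite. The supersingular $j$-invariants form a single component, with at least $\lfloor p/12\rfloor$ vertices.
\end{theorem}

\subsection{Character sums}

\begin{theorem}[Burgess \cite{Bur}]\label{thm-burgess}
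The sum of a non-principal Dirichlet character modulo $q$ over at most $H$ consecutive integers is $O_\eps(H^{1/2}q^{3/16+\eps})$.
\end{theorem}

\begin{theorem}[Weil; see \cite{Del}]\label{thm-weil}
Let $U=\A^1\setminus Z$, where $Z$ is a non-empty finite closed subset of $\A^1_{\F_p}$. Let $\sigma$ be a complex representation of $\pi_1(U)$ of dimension $r$ with finite image. Suppose that $\sigma(\pi_1(U_\kappa))$ has order prime to $p$, and let $r_0$ be the dimension of its space of invariants. Then
\[
\Big|\sum_{j\in U(\F_p)}\tr\sigma(\Frob_j)\Big|\leq r_0\,p+r\,\#Z(\kappa)\sqrt p .
\]
\end{theorem}

The constant comes from the Euler characteristic formula for a tame sheaf, which gives $\dim H^1_c=r(\#Z(\kappa)-1)+r_0$.

\subsection{The moduli stack}

Let $\cM$ be the moduli stack of elliptic curves over $\Z[1/6]$. Over an algebraically closed field in which $M$ is invertible, its fundamental group acts on the $M$-torsion of the universal curve with image $\SL_2(\Z/M\Z)$; see \cite{KM}. In this paper a \emph{sheaf} is a local system of complex vector spaces with finite monodromy, that is, a representation of the \'etale fundamental group with finite image.

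\begin{theorem}[Grothendieck]\label{thm-lift}
Let $R$ be the ring of Witt vectors of $\kappa$, and fix an embedding $R\to\C$. Pullback gives equivalences between the categories of sheaves with monodromy group of order prime to $p$ on $\cM_R$, on $\cM_\kappa$, and on $\cM_\C$.
\end{theorem}

\begin{proof}
The modular curve $Y(3)$ over $R$, with a fixed value of the Weil pairing, is the projective line minus four disjoint sections. For this curve the statement is the specialization theorem for the prime-to-$p$ fundamental group \cite[Exp.~XIII, \S2]{SGA1}. The stack $\cM_R$ is the quotient of $Y(3)$ by $\SL_2(\F_3)$, whose order is prime to $p$. The result follows by passing to equivariant objects.
\end{proof}

\begin{theorem}[Ihara, Mennicke, Serre]\label{thm-ihara}
Let $\ell$ be a prime, let $\Gamma=\SL_2(\Z)$, and let $\alpha=\left(\begin{smallmatrix}\ell&0\\0&1\end{smallmatrix}\right)$.
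\begin{enumerate}
\item The group $\SL_2(\Z[1/\ell])$ is the amalgam of $\Gamma$ and $\alpha^{-1}\Gamma\alpha$ along their intersection $\Gamma_0(\ell)$ \cite[II.1.4]{Trees}.
\item Every subgroup of finite index in $\SL_2(\Z[1/\ell])$ contains the kernel of reduction modulo some integer prime to $\ell$ \cite{Men,Ser70}.
\end{enumerate}
\end{theorem}

\section{Congruence and Noncongruence Sheaves}\label{sec-sheaves}

Let $k$ be a field of characteristic different from $2$ and $3$. Let $Z\subset\A^1_k$ be a finite closed set containing $0$ and $1728$, put $U=\A^1\setminus Z$, and let $\cM_U$ be the open substack of $\cM_k$ on which $j\in U$. The curve $\cE$ identifies $\cM_U$ with the product of $U$ and the classifying stack of $\{\pm1\}$, so
\[
\pi_1(\cM_U)=\pi_1(U)\times\{\pm1\}.
\]

\begin{definition}
A sheaf $V$ on $\cM_U$ has \emph{parity} $e\in\{0,1\}$ if $-1$ acts on it by $(-1)^e$. It has \emph{complexity at most $B$} if its rank, the order of its monodromy group, and $\#Z(\overline k)$ are all at most $B$. When $k=\F_p$, its \emph{trace function} $t_V$ sends $E\in\Ell_p$ to the trace of Frobenius on the stalk of $V$ at $E$ if $j(E)\in U$, and to $0$ otherwise.
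\end{definition}

Thus a sheaf of parity $e$ is the same as a representation $\sigma$ of $\pi_1(U)$ with finite image, and
\begin{equation}\label{eq-parity}
t_V(\cE_j^{\pm})=(\pm1)^e\tr\sigma(\Frob_j)\qquad (j\in U(\F_p)).
\end{equation}
Sections \ref{sec-sheaves}--\ref{sec-cong} are devoted to the following estimate.

\begin{theorem}\label{thm-sheaf}
Let $V$ be a sheaf over $\F_p$ of parity $0$ or $1$ and of complexity at most $B$. For every non-principal character $\chi$ modulo $p$ and every interval $I$,
\[
\sum_{E\in\Ell_p,\ a(E)\in I}w(E)\,t_V(E)\,\chi(a(E))\ll_{B,\eps}p^{31/32+\eps}.
\]
\end{theorem}

In these sections implied constants may depend on $B$ and $\eps$, and we may assume that $p$ is large in terms of $B$.

\begin{definition}
Let $k$ be algebraically closed. An irreducible sheaf on $\cM_U$ is a \emph{congruence sheaf} if it factors through $\pi_1(\cM_U)\to\SL_2(\Z/M\Z)$ for some $M$ invertible in $k$, and a \emph{noncongruence sheaf} otherwise.
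\end{definition}

Let $V$ be a sheaf over $\F_p$. Over $\kappa$, write $V=V^{\mathrm c}\oplus V^{\mathrm{nc}}$, where the two summands are the sums of the irreducible congruence and noncongruence subsheaves. The kernels of the maps from the geometric fundamental group to $\SL_2(\Z/M\Z)$ are normal in the arithmetic fundamental group. Hence both summands are defined over $\F_p$, and $t_V=t_{V^{\mathrm c}}+t_{V^{\mathrm{nc}}}$.

Given $M$ prime to $p$, fix a primitive $M$-th root of unity $\zeta\in\kappa$. For $E\in\Ell_p$, let $\gamma_E\in\GL_2(\Z/M\Z)$ be the matrix of Frobenius in a basis of $E[M]$ with Weil pairing $\zeta$. It has determinant $p$, and it is well defined up to conjugation by $\SL_2(\Z/M\Z)$.

\begin{lemma}\label{lem-level}
There is an integer $M$, depending only on $B$, with the following property. If $p>M$ and $V$ has complexity at most $B$, then
\[
t_{V^{\mathrm c}}(E)=\Psi(\gamma_E)\qquad\text{whenever } j(E)\in U,
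\]
where $\Psi$ is a function on the matrices of determinant $p$ in $\GL_2(\Z/M\Z)$ that is bounded by $B$ and invariant under conjugation by $\SL_2(\Z/M\Z)$.
\end{lemma}

\begin{proof}
The group $\SL_2(\Z)$ has finitely many subgroups of index at most $B$. Choose $M$ so that each congruence subgroup among them contains $\Gamma(M)$. Then $V^{\mathrm c}$ factors geometrically through $\SL_2(\Z/M\Z)$. Over $\F_p$ it therefore factors through the image of $\pi_1(\cM_U)$ in $\GL_2(\Z/M\Z)\times\Gal(\kappa/\F_p)$, where we use a basis with pairing $\zeta$ at the base point. Paths in the geometric stack preserve the Weil pairing, so a Frobenius element at $E$ has image $(\gamma_E,\Frob_p)$. Let $\Psi(\gamma)$ be the trace of $(\gamma,\Frob_p)$.
\end{proof}

\section{Hecke Translates}\label{sec-hecke}

For a prime $\ell$ invertible on the base, let $\cM_0(\ell)$ be the stack of pairs $(E,\Lambda)$, where $\Lambda\subset E$ is a subgroup of order $\ell$. The maps
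\[
\pr_1(E,\Lambda)=E,\qquad \pr_2(E,\Lambda)=E/\Lambda
\]
to $\cM$ are finite \'etale of degree $\ell+1$. They are exchanged by the automorphism $(E,\Lambda)\mapsto(E/\Lambda,E[\ell]/\Lambda)$. For a sheaf $V$ on $\cM_U$, put
\[
T_\ell V=\pr_{1*}\pr_2^*V .
\]
This is a sheaf away from the set $Z_\ell$ consisting of $0$, $1728$, and the $j$-invariants that are $\ell$-isogenous to a point of $Z$. If $V$ has parity $e$, so does $T_\ell V$. The monodromy group of $T_\ell V$ lies in the wreath product of that of $V$ with the symmetric group on $\ell+1$ letters. In particular, its order is prime to $p$ if $V$ has complexity at most $B$ and $p>\max(B,\ell+1)$.

Restriction to a dense open substack does not change the monodromy group of a sheaf. We compare sheaves on any dense open substack on which they are all defined.

\begin{lemma}\label{lem-common}
Let $\ell_1\neq\ell_2$ be primes greater than $B$. Let $k$ be algebraically closed, of characteristic $0$ or greater than $\max(\ell_1,\ell_2)+1$, and let $V_1,V_2$ be irreducible sheaves over $k$ of complexity at most $B$. Suppose that an irreducible sheaf $W$ occurs in both $T_{\ell_1}V_1$ and $T_{\ell_2}V_2$. Then, for $i=1,2$, the following hold on a dense open substack of $\cM_0(\ell_i)$:
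\begin{enumerate}
\item $\pr_1^*W$ and $\pr_2^*V_i$ have the same monodromy groups as $W$ and $V_i$, respectively;
\item $\pr_1^*W\cong\pr_2^*V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=B!$, which is prime to $\ell_1\ell_2$ and invertible in $k$. Pull all sheaves back to $k((q))$ by means of the Tate curve. The pullback of $V_i$ has monodromy of order at most $B$, so it becomes trivial over $k((q^{1/n}))$. Over $k((q^{1/\ell}))$, the quotients of the Tate curve by its subgroups of order $\ell$ are the Tate curves with parameters $q^\ell$ and $\xi q^{1/\ell}$, where $\xi^\ell=1$. Hence $T_{\ell_i}V_i$ becomes trivial over $k((q^{1/(n\ell_i)}))$. The sheaf $W$ becomes trivial over both of these fields, and therefore over their intersection $k((q^{1/n}))$.

Fix $i$ and write $\ell=\ell_i$. Since $\ell\nmid n$, the absolute Galois group of $k((q^{1/n}))$ acts on the $\ell$-torsion of the Tate curve through a non-trivial unipotent group. So the kernel of the representation $W$ maps onto a normal subgroup of $\SL_2(\F_\ell)$ containing a non-trivial unipotent element, and such a subgroup is all of $\SL_2(\F_\ell)$. This kernel is therefore transitive on the fiber of $\pr_1$, which means that the stabilizer of a point of the fiber surjects onto the monodromy group of $W$. The same argument applies to $V_i$ and $\pr_2$. This proves (1).

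By adjunction, the inclusion $W\to\pr_{1*}\pr_2^*V_i$ gives a non-zero map $\pr_1^*W\to\pr_2^*V_i$. Both sides are irreducible by (1), so it is an isomorphism.
\end{proof}

\begin{proposition}\label{prop-disjoint}
Let $p$ be large in terms of $B$, and let $V_1,V_2$ be irreducible noncongruence sheaves over $\kappa$ of complexity at most $B$. If $\ell_1\neq\ell_2$ are primes with $B<\ell_i<\sqrt p$, then $T_{\ell_1}V_1$ and $T_{\ell_2}V_2$ have no common irreducible constituent.
\end{proposition}

\begin{proof}
Suppose that $W$ is a common constituent.

We first show that $V_i$ extends to a sheaf on all of $\cM_\kappa$. Let $S$ and $S'$ be the sets of $j$-invariants of the points of $\cM_\kappa$ at which $V_i$ and $W$, respectively, are ramified. Since $\pr_1$ and $\pr_2$ are \'etale, Lemma \ref{lem-common}(2) shows that, for every $\ell_i$-isogeny $E\to E'$,
\[
j(E)\in S'\iff j(E')\in S .
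\]
Using dual isogenies as well, we see that $S\cup S'$ is a union of components of the $\ell_i$-isogeny graph, and that $\#S'\leq(\ell_i+1)\#S$. Hence
\[
\#(S\cup S')\leq(\sqrt p+2)B<\lfloor p/12\rfloor .
\]
By Theorem \ref{thm-graph}, the set $S$ is empty.

Next we pass to characteristic zero. By Theorem \ref{thm-lift}, $V_1$ and $V_2$ lift to sheaves on $\cM_R$ whose complex fibers $V_{1,\C}$ and $V_{2,\C}$ are irreducible. The operators $T_{\ell_i}$ are defined over $R$, commute with base change, and produce sheaves with monodromy of order prime to $p$. A second application of Theorem \ref{thm-lift} shows that $T_{\ell_1}V_{1,\C}$ and $T_{\ell_2}V_{2,\C}$ have a common irreducible constituent $W_\C$ on $\cM_\C$.

Write $\ell=\ell_1$, and regard $V_{1,\C}$ and $W_\C$ as representations $\sigma$ and $\tau$ of $\Gamma=\SL_2(\Z)$ with finite image. On topological fundamental groups, $\pr_1$ is the inclusion $\Gamma_0(\ell)\subset\Gamma$ and $\pr_2$ is $\gamma\mapsto\alpha\gamma\alpha^{-1}$. By Lemma \ref{lem-common} over $\C$, we can identify the spaces of $\sigma$ and $\tau$ so that
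\[
\tau(\gamma)=\sigma(\alpha\gamma\alpha^{-1})\quad(\gamma\in\Gamma_0(\ell)),\qquad \tau(\Gamma)=\tau(\Gamma_0(\ell))=\sigma(\Gamma).
\]
By Theorem \ref{thm-ihara}(1), there is a representation of $\SL_2(\Z[1/\ell])$ that equals $\tau$ on $\Gamma$ and sends $\alpha^{-1}\gamma\alpha$ to $\sigma(\gamma)$ for $\gamma\in\Gamma$. Its image is the finite group $\sigma(\Gamma)$. By Theorem \ref{thm-ihara}(2), it is trivial on the kernel of reduction modulo some $M'$ prime to $\ell$. That kernel is normalized by $\alpha$, so $\sigma$ factors through $\SL_2(\Z/M'\Z)$.

The image of $\sigma$ has order prime to $p$, while $\SL_2(\Z/p^r\Z)$ is generated by elements of $p$-power order. We may therefore take $M'$ prime to $p$. Then $\sigma$ and the $M'$-torsion of the universal curve define a sheaf on $\cM_R$ with complex fiber $V_{1,\C}$. By Theorem \ref{thm-lift}, its special fiber is $V_1$. Thus $V_1$ is a congruence sheaf, a contradiction.
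\end{proof}

\section{The Noncongruence Part}\label{sec-noncong}

For this part of the sheaf, the only property of $\chi(a(E))$ that matters is its invariance under isogeny.

\begin{proposition}\label{prop-noncong}
Let $V$ be as in Theorem \ref{thm-sheaf}, and let $g\colon\Z\to\C$ be any function with $|g|\leq1$. Then
\[
\sum_{E\in\Ell_p}w(E)\,t_{V^{\mathrm{nc}}}(E)\,g(a(E))\ll p^{15/16}(\log p)^{1/2}.
\]
\end{proposition}

\begin{proof}
Write $t=t_{V^{\mathrm{nc}}}$, and let $\Sigma$ be the sum to be estimated. Put $L=p^{1/8}$, and let $\cL$ be the set of primes in $(L,2L]$. For $\ell\in\cL$ and $E\in\Ell_p$, let $\nu_\ell(E)$ be the number of $\F_p$-rational subgroups $\Lambda\subset E$ of order $\ell$, and put
\[
t_\ell(E)=\sum_\Lambda t(E/\Lambda),\qquad s_\ell(E)=\nu_\ell(E)-1,
\]
where the sum runs over these subgroups. For $j(E)\notin Z_\ell$, the function $t_\ell$ is the trace function of $T_\ell V^{\mathrm{nc}}$. Similarly, $s_\ell$ is the trace function of the sheaf $\St_\ell$ defined by $\pr_{1*}\C=\C\oplus\St_\ell$. The latter has rank $\ell$ and parity $0$, and it is geometrically irreducible because $\SL_2(\F_\ell)$ is doubly transitive on the lines of $\F_\ell^2$.

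The map $(E,\Lambda)\mapsto(E/\Lambda,E[\ell]/\Lambda)$ is an equivalence of the groupoid $\cM_0(\ell)(\F_p)$ with itself, and $a(E/\Lambda)=a(E)$. Therefore
\[
\sum_E w(E)\,g(a(E))\,t_\ell(E)=\sum_E w(E)\,g(a(E))\,\nu_\ell(E)\,t(E).
\]
Write $\langle f,f'\rangle=\sum_Ew(E)f(E)\overline{f'(E)}$, with associated norm $\|\cdot\|$. Summing the last identity over $\ell\in\cL$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-cs}
\#\cL\cdot|\Sigma|\leq\sqrt p\,\Big\|\sum_{\ell\in\cL}t_\ell\Big\|+B\sqrt p\,\Big\|\sum_{\ell\in\cL}s_\ell\Big\|.
\end{equation}

Let $\ell\neq\ell'$ be in $\cL$. There are $O(L)$ curves with $j(E)\in Z_\ell\cup Z_{\ell'}$, and they contribute $O(L^3)$ to $\langle t_\ell,t_{\ell'}\rangle$. Away from them, the sheaf $T_\ell V^{\mathrm{nc}}\otimes(T_{\ell'}V^{\mathrm{nc}})^\vee$ has parity $0$, so it comes from an open subset of the $j$-line. It has rank $O(L^2)$ and monodromy of order prime to $p$. By Proposition \ref{prop-disjoint}, applied to each pair of geometric constituents of $V^{\mathrm{nc}}$, it has no geometric invariants. The same holds for $\St_\ell\otimes\St_{\ell'}^\vee$, since its two factors are irreducible of different ranks. Theorem \ref{thm-weil} now gives
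\[
\langle t_\ell,t_{\ell'}\rangle\ll L^3\sqrt p,\qquad\langle s_\ell,s_{\ell'}\rangle\ll L^3\sqrt p .
\]
On the diagonal, Theorem \ref{thm-weil} gives $\|s_\ell\|^2\ll p+L^3\sqrt p\ll p$. Since $|t_\ell|\leq B\nu_\ell$, we also have $\|t_\ell\|^2\ll p$. Inserting these bounds in \eqref{eq-cs}, we obtain
\[
|\Sigma|^2\ll p\Big(\frac{p}{\#\cL}+L^3\sqrt p\Big)\ll p^{15/8}\log p. \qedhere
\]
\end{proof}

\section{The Congruence Part}\label{sec-cong}

Let $M$ and $\Psi$ be as in Lemma \ref{lem-level}, and let $\Psi_0(\gamma)$ be the average of $\Psi(c\gamma c^{-1})$ over $c\in\GL_2(\Z/M\Z)$. We begin by removing the dependence on the Weil pairing.

\begin{lemma}\label{lem-pairing}
For all but $O(1)$ integers $a$ with $0<|a|<2\sqrt p$,
\[
\sum_{a(E)=a}\Psi(\gamma_E)=\sum_{a(E)=a}\Psi_0(\gamma_E).
\]
\end{lemma}

\begin{proof}
Put $K=\Q(\sqrt{a^2-4p})$. An imaginary quadratic field has at most $12$ integers of norm $p$. After discarding $O(1)$ values of $a$, we may thus assume that $K$ is not contained in the $M$-th cyclotomic field. Given $c\in\GL_2(\Z/M\Z)$, we can then choose a prime $\ell\equiv\det c\bmod M$ that splits in $K$ and does not divide $2p(a^2-4p)$. The polynomial $T^2-aT+p$ has distinct roots $\lambda,\mu$ modulo $\ell$.

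For $E$ of trace $a$, let $E'$ be its quotient by the $\lambda$-eigenspace of Frobenius in $E[\ell]$. The map $E\mapsto E'$ permutes the curves of trace $a$, and its inverse is given by the $\mu$-eigenspace. The isogeny $E\to E'$ carries a basis of $E[M]$ with pairing $\zeta$ to a basis of $E'[M]$ with pairing $\zeta^\ell$, in which Frobenius has the same matrix. Changing this basis by $c^{-1}$ restores the pairing $\zeta$, so we may take $\gamma_{E'}=c\gamma_Ec^{-1}$. Hence $\sum\Psi(\gamma_E)=\sum\Psi(c\gamma_Ec^{-1})$, and it remains to average over $c$.
\end{proof}

For $1\leq u<2\sqrt p$, let $A_u$ be the set of integers $a$ with $|a|<2\sqrt p$ for which $D=(a^2-4p)/u^2$ is an integer congruent to $0$ or $1$ modulo $4$. Since $p\nmid u$, the congruence $a^2\equiv4p\bmod u^2$ has $O(p^\eps)$ solutions. So $A_u$ is a disjoint union of $O(p^\eps)$ progressions
\begin{equation}\label{eq-prog}
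a=a_0+4u^2b,\qquad D=D(b)=D_0+8a_0b+16u^2b^2,
\end{equation}
in each of which $b$ runs over at most $H_u=\sqrt p/u^2+1$ consecutive integers. We note that
\begin{equation}\label{eq-usums}
\sum_{u<2\sqrt p}\frac{H_u}{u}\ll p^{1/2},\qquad\sum_{u<2\sqrt p}\frac{H_u^{1/2}}{u}\ll p^{1/4}.
\end{equation}

\begin{lemma}\label{lem-meansquare}
Let $1\leq N\leq\sqrt p$, and let $J$ be a subinterval of $(N,2N]$. On each progression \eqref{eq-prog},
\[
\sum_b\Big|\sum_{n\in J}\frac1n\leg{D(b)}{n}\Big|\ll p^\eps\big(H_uN^{-1/2}+H_u^{1/2}N^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\ell\neq p$ be an odd prime. The polynomial $D(b)$ has discriminant $256p$, so its reduction modulo $\ell$ is squarefree of degree $1$ or $2$. Consequently the sum
\[
\sum_{b\bmod\ell}\leg{D(b)}{\ell}\exp(2\pi i\,vb/\ell)
\]
has absolute value at most $1$ when $\ell\mid v$, and at most $2\sqrt\ell$ for every $v$, by Weil's bound for mixed character sums (see \cite[Ch.~11]{IK}).

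Let $r=nn'$ with $n,n'\in J$, so that $p\nmid r$. Write $r=2^kr_1r_2$, where $r_1$ and $r_2$ are odd and coprime, $r_1$ is squarefree, and $r_2$ is squarefull. The radical $r_2'$ of $r_2$ is at most $r_2^{1/2}$. Since $D(b)$ is constant modulo $8$, the function $b\mapsto\leg{D(b)}{r}$ has period $r_1r_2'$. By the Chinese remainder theorem, its sum over a period has absolute value at most $r_2'$, and each additive twist of that sum is $O(p^\eps r^{1/2})$. Completing the sum gives
\[
\sum_b\leg{D(b)}{r}\ll\frac{H_u}{r_1}+p^\eps r^{1/2}.
\]
There are $O(y^{1/2})$ squarefull numbers up to $y$, so $\sum_{r\leq4N^2}1/r_1\ll N$. Each $r$ comes from $O(p^\eps)$ pairs $(n,n')$. Expanding the square, we find
\[
\sum_b\Big|\sum_{n\in J}\frac1n\leg{D(b)}{n}\Big|^2\ll p^\eps\Big(\frac{H_u}{N}+N\Big),
\]
and the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop-cong}
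Let $V$, $\chi$ and $I$ be as in Theorem \ref{thm-sheaf}, and put $g=\chi\cdot\mathbf 1_I$. Then
\[
\sum_{E\in\Ell_p}w(E)\,t_{V^{\mathrm c}}(E)\,g(a(E))\ll p^{31/32+\eps}.
\]
\end{proposition}

\begin{proof}
Note that $g(0)=0$. By Lemmas \ref{lem-level} and \ref{lem-pairing} and the last assertion of Theorem \ref{thm-deuring}, the sum equals $\Sigma/2+O(p^{1/2+\eps})$, where
\[
\Sigma=\sum_{E\in\Ell_p}\Psi_0(\gamma_E)\,g(a(E)).
\]
Suppose that $E$ has trace $a\neq0$ and that $\End(E)$ has discriminant $D=(a^2-4p)/u^2$. We can write $\End(E)=\Z[\omega]$, where $\omega^2=D\omega-(D^2-D)/4$, in such a way that Frobenius is $(a-uD)/2+u\omega$. By Theorem \ref{thm-deuring}(2), the class of $\gamma_E$ under conjugation by $\GL_2(\Z/M\Z)$ depends only on $u$ and on $a$ and $D$ modulo $4M$. Hence $\Psi_0(\gamma_E)=\psi_u(a)$, where $|\psi_u|\leq B$ and $\psi_u(a)$ depends only on $a$ modulo $4Mu^2$.

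For $D<-4$ we have Dirichlet's formula $h(D)=\pi^{-1}|D|^{1/2}\sum_{n\geq1}\leg Dn n^{-1}$, and only $O(1)$ pairs $(a,u)$ have $D\in\{-3,-4\}$. So Theorem \ref{thm-deuring}(1) gives
\[
\Sigma=\frac1\pi\sum_{u<2\sqrt p}\frac1u\sum_{a\in A_u}g(a)\,\psi_u(a)\sqrt{4p-a^2}\,\sum_{n\geq1}\frac1n\leg Dn+O(1).
\]
We divide the sum over $n$ at $Y_0=p^{1/16}$ and $Y_1=p^{7/16}$.

\emph{The range $n>Y_1$.} The Kronecker symbol $\leg D\cdot$ is a non-principal character modulo $|D|\leq4p$. By Theorem \ref{thm-burgess} and partial summation, the inner sum is $O(Y_1^{-1/2}p^{3/16+\eps})=O(p^{-1/32+\eps})$. By \eqref{eq-usums}, this range contributes $O(p^{31/32+\eps})$.

\emph{The range $Y_0<n\leq Y_1$.} We split it into dyadic intervals and apply Lemma \ref{lem-meansquare}. By \eqref{eq-usums}, the contribution is
\[
\ll p^{1/2+\eps}\big(p^{1/2}Y_0^{-1/2}+p^{1/4}Y_1^{1/2}\big)\ll p^{31/32+\eps}.
\]

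\emph{The range $n\leq Y_0$.} Fix $u$, $n$, and a progression \eqref{eq-prog}, and separate $b$ into classes modulo $Mn$. On each class $\psi_u(a)\leg Dn$ is constant, and $a$ runs over at most $H_u/n+1$ consecutive terms of a progression with difference $Q=4Mnu^2$. Since $p\nmid Q$, we have $\chi(a_1+Qz)=\chi(Q)\chi(z+a_1\overline Q)$, where $\overline Q$ is the inverse of $Q$ modulo $p$. So Theorem \ref{thm-burgess} applies to the sum over $z$. The weight $\mathbf 1_I(a)\sqrt{4p-a^2}$ has size and total variation $O(\sqrt p)$, and we remove it by partial summation. The contribution of this range is
\[
\ll p^{1/2+3/16+\eps}\sum_{u<2\sqrt p}\frac1u\sum_{n\leq Y_0}\Big(\frac{H_u}n+1\Big)^{1/2}
\ll p^{11/16+\eps}\big(p^{1/4}Y_0^{1/2}+Y_0\big),
\]
which is again $O(p^{31/32+\eps})$.
\end{proof}

Propositions \ref{prop-noncong} and \ref{prop-cong} together prove Theorem \ref{thm-sheaf}.

\section{Proof of the Main Theorem}\label{sec-proof}

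\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume that $p$ is large. We may also replace $X$ by a non-empty open subscheme, since this removes $O(p^{d-1})$ points from $X(\F_p)$. Complete $j=j(E)$ to a transcendence basis $j,t_2,\dots,t_d$ of $F$. After shrinking, $X$ is finite \'etale over
\[
\Omega=\Spec\Z[j,t_2,\dots,t_d,1/P],
\]
for some non-zero polynomial $P$ divisible by $6j(j-1728)$. Over $X$, the scheme of isomorphisms between $E$ and $\cE_j$ is a torsor under $\{\pm1\}$. So $E$ is the twist of $\cE_j$ by a character $\eta\colon\pi_1(X)\to\{\pm1\}$, and
\[
a_x=\eta(\Frob_x)\,a(\cE_{j(x)})\qquad(x\in X(\F_p)).
\]

Put $g=\chi\cdot\mathbf 1_I$. The indicator function of $C$ is a linear combination of characters of $G$. For part (1), it is therefore enough to estimate $\sum_x\tr\rho(\Frob_x)g(a_x)$ for each irreducible representation $\rho$ of $G$. For $e=0,1$, let $\sigma_e$ be the representation of $\pi_1(\Omega)$ induced from $\rho\otimes\eta^e$. It has finite image, and for $z\in\Omega(\F_p)$,
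\[
\tr\sigma_e(\Frob_z)=\sum_{x\in X(\F_p),\ x\mapsto z}\tr\rho(\Frob_x)\,\eta(\Frob_x)^e .
\]

Fix $\mathbf t\in\F_p^{d-1}$. The fiber $U_{\mathbf t}$ of $\Omega$ on which $(t_2,\dots,t_d)=\mathbf t$ is either empty or the complement of at most $\deg P$ geometric points in the $j$-line. In the second case, let $V_{e,\mathbf t}$ be the sheaf of parity $e$ given by the restriction of $\sigma_e$ to $U_{\mathbf t}$. Its complexity is bounded independently of $p$ and $\mathbf t$. For $s,s'\in\{\pm1\}$, the number $\frac12\sum_e(ss')^e$ is $1$ if $s=s'$ and $0$ otherwise. Hence \eqref{eq-parity} gives
\[
\sum_{x\in X(\F_p),\ x\mapsto\mathbf t}\tr\rho(\Frob_x)\,g(a_x)=\sum_{e=0}^1\ \sum_{E'\in\Ell_p}w(E')\,t_{V_{e,\mathbf t}}(E')\,g(a(E')).
\]
By Theorem \ref{thm-sheaf}, this is $O(p^{31/32+\eps})$. Summing over $\mathbf t$ proves (1).

The indicator function of $c\,(\F_p^\times)^m$ is $m^{-1}\sum_\chi\overline\chi(c)\chi$, where $\chi$ runs over the characters modulo $p$ of order dividing $m$. The non-principal characters are handled by (1). The principal character counts the points with $p\nmid a_x$, that is, with $a_x\neq0$. By Theorem \ref{thm-deuring}, only $O(p^{1/2+\eps})$ values of $j$ give trace $0$, and each of them lies below $O(p^{d-1})$ points of $X(\F_p)$. This proves (2).

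Finally, the number of closed points with $N(x)\leq y$ has order $y^{d+1}/\log y$ \cite[Ch.~9]{NXp}. Of these, $O(y^{d+1/2})$ have a residue field that is not a prime field. Summing (2), with $c=1$, over the primes $p\leq y$ with $p\equiv1\bmod m$ produces an error $O(y^{d+31/32+\eps})$. This proves (3).
\end{proof}

The bound in part (1) does not depend on the order of $\chi$, so it also detects primitive roots. Recall that $a_x$ is a primitive root modulo $p$ exactly when $E_x$ is ordinary and Frobenius permutes its geometric points of order $p$ transitively.

\begin{corollary}
In the setting of Theorem \ref{thm-main}, the number of $x\in X(\F_p)_C$ for which $a_x$ is a primitive root modulo $p$ is
\[
\frac{\varphi(p-1)}{p-1}\,\#X(\F_p)_C+O\big(p^{\,d-1/32+\eps}\big).
\]
\end{corollary}

\begin{proof}
The indicator function of the primitive roots is $\sum_{m\mid p-1}\mu(m)\mathbf 1_{(\F_p^\times)^m}$. Apply Theorem \ref{thm-main}(2) to each of the $O(p^\eps)$ terms.
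\end{proof}

\section{Specializations over the Rationals}\label{sec-overQ}

\begin{proof}[Proof of Theorem \ref{thm-overQ}]
For $p\in\cP$, let $f_p$ be the indicator function of the set of $t\in\F_p$ such that $\Delta(t)\neq0$ and $a_p(E_t)$ is a non-zero $m$-th power modulo $p$. Let $\mu_p$ be its mean. Theorem \ref{thm-main}(2), applied to $X=\Spec\Z[T,1/\Delta]$, gives $\mu_p=1/m+O(p^{-1/32+\eps})$. The count in the statement is therefore
\[
\frac{\#\{p\in\cP:p\leq y\}}{m}+O\big(y^{31/32+\eps}\big)+S_t(y),\qquad S_t(y)=\sum_{p\in\cP,\ p\leq y}\big(f_p(t)-\mu_p\big).
\]

Expand $f_p-\mu_p$ in the non-trivial additive characters modulo $p$. The squares of the absolute values of its coefficients have sum at most $1$. For $y\leq\sqrt H$, the dual form of the large sieve inequality \cite[Ch.~7]{IK} gives
\[
\sum_{1\leq t\leq H}|S_t(y)|^2\leq(H+y^2)\,y\leq2Hy .
\]
Thus, for an integer $k\geq1$ with $k^4\leq\sqrt H$, at most $2H/k^2$ values of $t$ satisfy $|S_t(k^4)|>k^3$. We discard these values for all such $k\geq\lfloor y_0^{1/4}\rfloor$, which removes $O(Hy_0^{-1/4})$ integers.

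Let $t$ be one of the remaining integers, let $y_0\leq y\leq\sqrt H$, and put $k=\lfloor y^{1/4}\rfloor$. Then
\[
|S_t(y)|\leq|S_t(k^4)|+(k+1)^4-k^4\ll y^{3/4},
\]
which completes the proof.
\end{proof}

\end{document}
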